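\documentclass{amsart}
\usepackage{amssymb,amsmath,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sh}{\mathbin{\sharp}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{The best constant in the free Burkholder--Gundy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free Brownian motion, stochastic integral, square function, optimal control}

\begin{document}
\begin{abstract}
Biane and Speicher bounded the operator norm of a free stochastic integral by $2\sqrt2$ times the norm of its integrand. We prove that the best constant equals the value of a deterministic control problem for repelling particles, and that it lies between $2.316$ and $2.356$. Thus it is neither $2$ nor $2\sqrt2$.

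For self-adjoint integrals the best constant is $2$, and the inequality remains true with the norm taken outside the time integral.
\end{abstract}
\maketitle

\section{Introduction}

Stochastic integrals of bounded integrands against a free Brownian motion $S$ are bounded operators. This is the free Burkholder--Gundy inequality of \citet[Theorem 3.2.1]{BS}: for every simple adapted biprocess $U$,
\begin{equation}\label{BS}
\Big\|\int_0^\infty U_t\sh dS_t\Big\|\le 2\sqrt2\,\Big(\int_0^\infty\|U_t\|^2dt\Big)^{1/2}.
\end{equation}
It is the basic operator norm estimate of free stochastic calculus; see \citet[Section 2.3]{JKN} for a recent use. Since $\|S_1\|=2$, the best constant belongs to $[2,2\sqrt2]$. The value $2$ has been asserted, but it is not correct, see Note A.\ref{N:two}.

We give an exact variational formula for the best constant and use it to locate the constant within two percent. We do not obtain a closed form. For self-adjoint integrals we find the best constants in all $L^p$ norms, in a stronger inequality that involves a tensor-valued square function. We also show that the usual row and column square functions do not control the norm of a free martingale, which answers a question of \citet{JPX}.

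Section \ref{S:results} contains the definitions and the statements. Section \ref{S:aux} prepares the computations, and the proofs are completed in Section \ref{S:proofs}. Comments on earlier work and on the origin of the techniques are gathered in Appendix \ref{S:notes}.

\section{Results}\label{S:results}

Let $\calA$ be a von Neumann algebra with a faithful normal tracial state $\tau$ and an increasing family of von Neumann subalgebras $(\calA_t)_{t\ge0}$. Let $S$ be a free Brownian motion: $S_0=0$, $S_t=S_t^*\in\calA_t$, and $S_t-S_s$ is a centered semicircular element of variance $t-s$ which is free from $\calA_s$.

For a subalgebra $\calB$ we put $\calB^e=\calB\mathbin{\bar\otimes}\calB^{\rm op}$, with the trace $\tau\otimes\tau$. The symbol $\|\cdot\|$ always denotes the operator norm. We write
$$(a\otimes b)\sh Z=aZb,\qquad (a\otimes b)^\dagger=b^*\otimes a^*.$$
The map $\dagger$ extends to a conjugate-linear $*$-automorphism of $\calB^e$, and we apply it to matrices entrywise.

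An \emph{adapted biprocess} is an element $U$ of $L^2(\RR_+;L^2(\calA^e))$ with $U_t\in L^2(\calA_t^e)$ for almost all $t$. It is \emph{simple} if it is a finite sum $\sum_kU_k1_{[t_k,t_{k+1})}$ with $U_k$ in the algebraic tensor product $\calA_{t_k}\otimes\calA_{t_k}^{\rm op}$. In that case
$$\int U\sh dS=\sum_kU_k\sh(S_{t_{k+1}}-S_{t_k}).$$
This map extends to an isometry from the adapted biprocesses into $L^2(\calA)$, see \citet[Section 3.1]{BS}. The adjoint of $\int U\sh dS$ is $\int U^\dagger\sh dS$, so the integral is self-adjoint exactly when $U=U^\dagger$.

We begin with the self-adjoint case. A semicircular family of variance $\sigma^2$ is a tuple of free centered semicircular elements, each of that variance.

\begin{theorem}\label{T:sa}
Let $M_i=\int U^i\sh dS$, $1\le i\le d$, be self-adjoint integrals of adapted biprocesses. Suppose that the $d\times d$ matrix
$$Q=\Big[\int_0^\infty U^i_t(U^j_t)^*dt\Big]_{i,j}$$
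satisfies $Q\le\sigma^2 1$ for a number $\sigma>0$. Then a tracial extension of $\calA$ contains two semicircular families $X^+,X^-$ of variance $\sigma^2$ such that $M_i=(X_i^++X_i^-)/2$ for all $i$.
\end{theorem}

\begin{corollary}\label{C:sq}
Let $U$ be an adapted biprocess with $\sigma=\|\int_0^\infty U_tU_t^*dt\|^{1/2}<\infty$, and let $M=\int U\sh dS$. Then $\|M\|\le2\sqrt2\,\sigma$. If $M$ is self-adjoint, then $\tau(f(M))\le\tau(f(\sigma S_1))$ for every convex $f:\RR\to\RR$. In particular, in the self-adjoint case
\begin{equation}\label{sharp}
\|M\|\le2\sigma,\qquad \|M\|_p\le\|S_1\|_p\,\sigma\quad(1\le p<\infty),
\end{equation}
with equality for $M=S_1$.
\end{corollary}

As $\sigma^2\le\int\|U_t\|^2dt$, the corollary strengthens \eqref{BS}. It also shows that $2$ is the best constant in \eqref{BS} for self-adjoint integrals.

The square function in Corollary \ref{C:sq} takes values in $\calA^e$. There is no such bound in terms of the row and column square functions, which take values in $\calA$.

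\begin{proposition}\label{P:JPX}
Consider bounded martingale differences $d_1,\dots,d_n$ for the free product filtration generated by $S_1,S_2-S_1,S_3-S_2,\dots$. The best constant in
$$\Big\|\sum_kd_k\Big\|\le C_n\max\Big\{\Big\|\sum_kd_k^*d_k\Big\|^{1/2},\Big\|\sum_kd_kd_k^*\Big\|^{1/2}\Big\}$$
is $C_n=\sqrt n$.
\end{proposition}

The general case of \eqref{BS} is governed by a system of particles on the half-line. Choose $N\ge1$ and weights $w_1,\dots,w_N>0$ with sum $1$, and put $W_N=\{x\in\RR^N:0<x_1<\dots<x_N\}$. A \emph{motion} on $[0,T]$ is a continuous path with $x(0)=0$ which, for $t>0$, lies in $W_N$, is piecewise $C^1$, and satisfies
\begin{equation}\label{ODE}
\dot x_i=\sum_{j\ne i}\frac{w_jk_{ij}(t)}{x_i-x_j}+\sum_{j}\frac{w_jl_{ij}(t)}{x_i+x_j}.
\end{equation}
Here the controls are arbitrary piecewise continuous functions subject to
$$k_{ij}=k_{ji}\ge0,\qquad l_{ij}=l_{ji}\ge0,\qquad k_{ij}+l_{ij}\le1,\qquad k_{ii}=0.$$
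Each pair of particles thus divides one unit of repulsion between repelling each other and being repelled by each other's mirror images. Let
$$c_*=\sup x_N(1),$$
where the supremum runs over all $N$, all weights and all motions on $[0,1]$.

The following is our main result.

\begin{theorem}\label{T:main}
For every free Brownian motion, the smallest constant that can replace $2\sqrt2$ in \eqref{BS} is $c_*$. Moreover,
\begin{equation}\label{bounds}
2.316<c_*\le\rho=2.3553\ldots,
\end{equation}
where $\rho$ is the real root of $(\rho-2)(\rho+1)^2=4$.
\end{theorem}

\section{Semicircular increments and the particle system}\label{S:aux}

\subsection{One semicircular increment}
Let $s$ be a semicircular element of variance $1$ which is free from $\calB$. The map $V\mapsto V\sh s$ is an $L^2$-isometry. By \eqref{BS} and Kaplansky's density theorem, $\|V\sh s\|\le2\sqrt2\|V\|$ for all $V\in\calB^e$.

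\begin{lemma}\label{L:cov}
Let $s=(s_1,\dots,s_m)$ be a semicircular family of variance $1$, free from $\calB$. Let $V=V^\dagger$ be a $d\times m$ matrix over $\calB^e$, and let $V\sh s$ be the tuple with entries $y_i=\sum_jV_{ij}\sh s_j$. Then the joint distribution of $V\sh s$ and $\calB$ depends on $V$ only through $VV^*$.
\end{lemma}

\begin{proof}
Let $E$ be the conditional expectation onto $\calB$. For $b\in\calB$ put
$$\eta_{ij}(b)=(\mathrm{id}\otimes\tau)\big((VV^*)_{ij}(1\otimes b)\big).$$
Suppose first that the entries of $V$ are algebraic tensors. We have
$$E(as_ra'\,b\,cs_rc')=ac'\,\tau(a'bc)=(\mathrm{id}\otimes\tau)\big((a\otimes a')\,((c\otimes c')^\dagger)^*\,(1\otimes b)\big).$$
Since $V=V^\dagger$, it follows that $E(y_iby_j)=\eta_{ij}(b)$. In the free Wick formula, sort the non-crossing pairings by the partner of the first semicircular element. This gives
$$E(y_{i_1}b_1\cdots y_{i_n}b_n)=\sum_{r=2}^n\eta_{i_1i_r}\big(E(b_1y_{i_2}\cdots y_{i_{r-1}}b_{r-1})\big)\,E(b_ry_{i_{r+1}}\cdots y_{i_n}b_n).$$
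Both sides are continuous under bounded $L^2$-convergence of $V$, so by Kaplansky's theorem the recursion holds for all $V=V^\dagger$. It determines all mixed moments.
\end{proof}

The next lemma replaces second order perturbation theory for singular values. Let $e_1,\dots,e_N\in\calB$ be projections with sum $1$, and write $Z_{ij}=e_iZe_j$ for $Z\in\calA$. Let $X=X^*\in\calB$ commute with all $e_i$. Let $\Delta$ be semicircular of variance $h\le1$ and free from $\calB$. For $V\in\calB^e$ with $\|V\|\le1$, write
$$V\sh\Delta=A+\ii B,\qquad A=A^*,\quad B=B^*.$$
Given a real antisymmetric matrix $(\kappa_{ij})$ and a real symmetric matrix $(\lambda_{ij})$, put $K=\sum\kappa_{ij}A_{ij}=-K^*$ and $L=\sum\lambda_{ij}B_{ij}=L^*$. Define unitaries $\Omega_1,\Omega_2$ and an operator $T$ by
\begin{equation}\label{defT}
\Omega_1=e^{K-\ii L},\qquad\Omega_2=e^{-K-\ii L},\qquad T=\Omega_1(X+V\sh\Delta)\Omega_2.
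\end{equation}
Below, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\calA)$, and $\{X,Z\}=XZ+ZX$.

\begin{lemma}\label{L:rot}
For all $i,j$,
\begin{equation}\label{budget}
\|A_{ij}\|_2^2+\|B_{ij}\|_2^2\le h\,\tau(e_i)\tau(e_j).
\end{equation}
If $Y=\sum y_ie_i$ with real $y_i$, then $\im\tau(YT)=O(h)$ and
\begin{multline}\label{expansion}
\re\tau(YT)=\tau(YX)+\sum_{i,j}(y_i-y_j)\Big(\kappa_{ij}\|A_{ij}\|_2^2-\frac{\kappa_{ij}^2}2\langle[X,A_{ij}],A_{ij}\rangle\Big)\\
+\sum_{i,j}(y_i+y_j)\Big(\lambda_{ij}\|B_{ij}\|_2^2-\frac{\lambda_{ij}^2}2\langle\{X,B_{ij}\},B_{ij}\rangle\Big)+O(h^{3/2}).
\end{multline}
The implied constants depend only on $N$ and on bounds for $\|X\|$, $|y_i|$, $|\kappa_{ij}|$, $|\lambda_{ij}|$.
\end{lemma}

\begin{proof}
Put $R=V\sh\Delta$. Then $\|R_{ij}\|_2^2=h\|(e_i\otimes e_j)V\|_2^2\le h\tau(e_i)\tau(e_j)$. Since $R_{ij}=A_{ij}+\ii B_{ij}$ and $(R_{ji})^*=A_{ij}-\ii B_{ij}$, the parallelogram law gives \eqref{budget}.

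Let $\calD Z=[K,Z]-\ii\{L,Z\}$. The norms of $R$ and $\calD$ are $O(\sqrt h)$, so
$$T=e^{\calD}(X+R)=X+(R+\calD X)+\calD\big(R+\tfrac12\calD X\big)+O(h^{3/2}).$$
The term $R+\calD X$ is linear in $\Delta$ with coefficients in $\calB$, hence orthogonal to $Y$. The next term is $O(h)$. It equals $\calD(A'+\ii B')$, where $A'=A+\frac12[K,X]$ and $B'=B-\frac12\{L,X\}$ are self-adjoint. Its self-adjoint part is $[K,A']+\{L,B'\}$, and
\begin{align*}
\tau(Y[K,A'])&=\sum_{i,j}(y_i-y_j)\kappa_{ij}\,\tau\big(A_{ij}(A'_{ij})^*\big),\\
\tau(Y\{L,B'\})&=\sum_{i,j}(y_i+y_j)\lambda_{ij}\,\tau\big(B_{ij}(B'_{ij})^*\big).
\end{align*}
To conclude, insert $A'_{ij}=A_{ij}-\frac12\kappa_{ij}[X,A_{ij}]$ and $B'_{ij}=B_{ij}-\frac12\lambda_{ij}\{X,B_{ij}\}$.
\end{proof}

\subsection{The particle system}
Symmetrizing \eqref{ODE}, we obtain for any real $p_1,\dots,p_N$
\begin{equation}\label{weak}
2\sum_iw_ip_i\dot x_i=\sum_{i\ne j}w_iw_jk_{ij}\frac{p_i-p_j}{x_i-x_j}+\sum_{i,j}w_iw_jl_{ij}\frac{p_i+p_j}{x_i+x_j}.
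\end{equation}
Every motion satisfies
\begin{equation}\label{scale}
\sum_iw_ix_i(t)^2\le t,\qquad x_N(t)\le c_*\sqrt t.
\end{equation}
The first bound follows from \eqref{weak} with $p_i=x_i$. The second holds because $x(Tt)/\sqrt T$ is a motion whenever $x(t)$ is.

To bound $c_*$ from above we evaluate the Cauchy transform of the particles along the following curve.

\begin{lemma}\label{L:curve}
For every $\delta>0$ there is $z_0>0$ such that the solution of
\begin{equation}\label{curve}
\dot z=\gamma,\qquad\dot\gamma=J^3+\frac{J^2}{2\sqrt t},\qquad\text{where }J=\frac1{z+\sqrt t},
\end{equation}
with $z(0)=z_0$ and $\gamma(0)=1/z_0$ satisfies $z(1)<\rho+\delta$.
\end{lemma}

\begin{proof}
The system is smooth in the variable $\sqrt t$. Both $z$ and $\gamma$ increase and $J\le1/z_0$, so the solution exists for all $t\ge0$. Put $\zeta=z/\sqrt t$ and $F(\zeta)=(\zeta+1)^{-1}+(\zeta+1)^{-2}$. Then
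$$\frac{d}{dt}(t\gamma^2-z\gamma)=(2t\gamma-z)\dot\gamma,\qquad\dot\zeta=\frac{2t\gamma-z}{2t^{3/2}},\qquad F'(\zeta)=-2t^{3/2}\dot\gamma.$$
Hence $t\gamma^2-z\gamma+1+F(\zeta)$ is constant, and letting $t\to0$ shows that it is zero. Therefore
$$(t\dot\zeta)^2=\Big(\sqrt t\,\gamma-\frac\zeta2\Big)^2=\frac{\zeta^2}4-1-F(\zeta)=\frac{(\zeta+2)\big((\zeta-2)(\zeta+1)^2-4\big)}{4(\zeta+1)^2}.$$
Suppose that $\zeta\ge\rho+\delta$ at all times. Then $t\dot\zeta$ is bounded away from zero. It is negative for small $t$, so $\zeta\to-\infty$, which is absurd. Thus $z(T)/\sqrt T<\rho+\delta$ for some $T$. The rescaled function $z(Tt)/\sqrt T$ is a solution of the required form.
\end{proof}

\begin{proposition}\label{P:upper}
We have $c_*\le\rho$.
\end{proposition}

\begin{proof}
Take a motion on $[0,1]$ and the curve of Lemma \ref{L:curve}. As long as $x_N(t)<z(t)$, define for $n=1,2$
$$G_n=\sum_i\frac{w_i}{(z-x_i)^n},\qquad H_n=\sum_i\frac{w_i}{(z+x_i)^n}.$$
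By \eqref{scale} and Jensen's inequality, $H_1\ge J$ and $G_2\ge H_2\ge J^2$. Also $\gamma\ge1/z_0\ge J$.

Let $p(x)=(z-x)^{-2}-(z+x)^{-2}$. The function $p(x)/x=4z/(z^2-x^2)^2$ is positive and increasing on $(0,z)$. Consequently
$$0\le\frac{p(x)+p(y)}{x+y}\le\frac{p(x)-p(y)}{x-y}\qquad(0<x,y<z),$$
where the last quotient means $p'(x)$ if $x=y$. So \eqref{weak} gives
$$\sum_iw_ip(x_i)\dot x_i\le\frac12\sum_{i,j}w_iw_j\frac{p(x_i)-p(x_j)}{x_i-x_j}=G_1G_2+H_1H_2.$$
With $D=G_1+H_1-J-\gamma$ we get
\begin{align*}
\frac{d}{dt}(G_1+H_1)&\le(G_1-\gamma)G_2+(H_1-\gamma)H_2\\
&=DG_2-(H_1-J)(G_2-H_2)-(\gamma-J)H_2\\
&\le DG_2-(\gamma-J)J^2.
\end{align*}
By \eqref{curve}, $\dot J+\dot\gamma=-(\gamma-J)J^2$. Hence $\dot D\le DG_2$. Since $D(0)=0$, Gronwall's lemma gives $D\le0$, and so
$$\frac{w_N}{z-x_N}\le G_1\le\gamma\le\gamma(1).$$
Thus $x_N$ cannot reach $z$ during $[0,1]$, and $x_N(1)<\rho+\delta$.
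\end{proof}

The lower bound comes from self-similar motions in which the leftmost particle is heavy.

\begin{proposition}\label{P:lower}
We have $c_*>2.316$.
\end{proposition}

\begin{proof}
For any weights, the function
$$\frac14\sum_iw_iy_i^2-\sum_{i<j}w_iw_j\log(y_j-y_i)-\frac12\sum_iw_i^2\log y_i$$
tends to $+\infty$ at the boundary of $W_N$ and at infinity. At a minimum,
\begin{equation}\label{equil}
\frac{y_i}2=\sum_{j\ne i}\frac{w_j}{y_i-y_j}+\frac{w_i}{2y_i}.
\end{equation}
So $x(t)=\sqrt t\,y$ is a motion, with $k_{ij}=1$ for $i\ne j$ and $l_{ii}=1$. In particular $y_N\le c_*$, and the case $N=1$ shows that $c_*\ge1$.

For real $z\notin\{y_1,\dots,y_N\}$ let $G=\sum_iw_i/(z-y_i)$. Multiplying \eqref{equil} by $2w_i/(z-y_i)$ and summing, we find
$$zG-1=G^2+\sum_iw_i^2\varphi_z(y_i),\qquad\text{where }\varphi_z(y)=\frac{z-2y}{y(z-y)^2}.$$
Since $zG-G^2\le z^2/4$, this implies
\begin{equation}\label{disc}
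\sum_iw_i^2\varphi_z(y_i)\le\frac{z^2}4-1.
\end{equation}

We use \eqref{disc} twice. First let $z=-1.1$. The function
$$\psi(y)=-\varphi_{-1.1}(y)=\frac1{y(1.1+y)}+\frac1{(1.1+y)^2}$$
is strictly decreasing for $y>0$, and $\psi(0.4)=19/9$. Put $\beta=0.6975\cdot9/19=0.330394\ldots$. For large $N$ choose $w_1>w_2=\dots=w_N$ with $\sum w_i^2=\beta$; then $w_1^2\to\beta$ as $N\to\infty$. By \eqref{disc},
$$\beta\psi(y_1)\ge\sum_iw_i^2\psi(y_i)\ge0.6975=\beta\psi(0.4),$$
so $y_1\le0.4$.

Next let $z>c_*$. The function $\varphi_z(y)=z^{-1}\big(y^{-1}-y(z-y)^{-2}\big)$ decreases on $(0,z)$. Hence \eqref{disc} gives
$$w_1^2\varphi_z(0.4)+(\beta-w_1^2)\varphi_z(c_*)\le z^2/4-1.$$
Letting $N\to\infty$, we obtain $\beta\varphi_z(0.4)\le z^2/4-1$ for all $z>c_*$, and by continuity for $z=c_*$. This inequality fails at $z=2.316$, where
$$\beta\varphi_z(0.4)=\frac{1.516\,\beta}{0.4\cdot1.916^2}>0.3410>0.340964=\frac{z^2}4-1.\qedhere$$
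\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:sa}]
Adjoin to $\calA$ a semicircular family $s=(s_1,\dots,s_d)$ of variance $1$, free from $\calA$. View $U=(U^i)$ and $M=(M_i)$ as columns. It suffices to show that
\begin{equation}\label{Xpm}
X^\pm=M\pm(\sigma^21-Q)^{1/2}\sh s
\end{equation}
are semicircular families of variance $\sigma^2$. As $s$ may be replaced by $-s$, we consider only $X^+$.

Suppose first that $U=\sum_{k<n}U_k1_{[t_k,t_{k+1})}$, where $U_k=U_k^\dagger$ is a column over $\calA_{t_k}^e$. Put $h_k=t_{k+1}-t_k$ and
$$C_k=\sigma^21-\sum_{j<k}h_jU_jU_j^*,\qquad Y_k=\int_0^{t_k}U\sh dS+C_k^{1/2}\sh s.$$
The matrices $C_k$ are positive because $Q\le\sigma^21$. They and their square roots are fixed by $\dagger$. Both $C_k$ and $C_{k+1}$ have entries in $\calA_{t_k}^e$. The tuple $s'=\big(h_k^{-1/2}(S_{t_{k+1}}-S_{t_k}),s\big)$ is a semicircular family free from $\calA_{t_k}$, and
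$$Y_{k+1}=\int_0^{t_k}U\sh dS+V\sh s',\qquad V=\big[\,h_k^{1/2}U_k\ \ \ C_{k+1}^{1/2}\,\big].$$
Since $VV^*=C_k$, Lemma \ref{L:cov} shows that $Y_{k+1}$ and $Y_k$ have the same distribution. Hence $X^+=Y_n$ is distributed as $Y_0=\sigma s$.

For general $U$, let $\bar U_k$ be the average of $U$ over $I_k=[(k-1)h,kh)$, and put
$$U^{(h)}=\sum_{1\le k\le h^{-2}}\bar U_k1_{I_{k+1}}.$$
This biprocess is adapted and fixed by $\dagger$. Expanding $\int_{I_k}(U_t-\bar U_k)(U_t-\bar U_k)^*dt\ge0$ gives $h\bar U_k\bar U_k^*\le\int_{I_k}U_tU_t^*dt$. So each $\bar U_k$ is bounded, and the matrix $Q^{(h)}$ associated with $U^{(h)}$ satisfies $Q^{(h)}\le Q$. Thus the first case applies to $U^{(h)}$.

As $h\to0$ we have $U^{(h)}\to U$ in $L^2$, hence $Q^{(h)}\to Q$ in $L^1$. By the Powers--St{\o}rmer inequality $\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$, the square roots in \eqref{Xpm} converge in $L^2$. Therefore $X^+$ is an $L^2$-limit of semicircular families of variance $\sigma^2$. These are uniformly bounded, so $X^+$ is such a family too.
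\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sq}]
The self-adjoint case follows from Theorem \ref{T:sa} with $d=1$ and the convexity of $X\mapsto\tau(f(X))$.

In general write $U=U^1+\ii U^2$ with $U^1,U^2$ fixed by $\dagger$. The column $V$ with entries $U,U^\dagger$ satisfies
$$VV^*\le2\,\mathrm{diag}\big(UU^*,(UU^*)^\dagger\big),$$
so $\int VV^*dt\le2\sigma^21$. The column with entries $U^1,U^2$ is obtained from $V/\sqrt2$ by a scalar unitary matrix, so it has $Q\le\sigma^21$. By Theorem \ref{T:sa}, $M$ is the average of the circular elements $X_1^\pm+\ii X_2^\pm$. Each of them has norm $2\sqrt2\,\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:JPX}]
The Cauchy--Schwarz inequality gives $C_n\le\sqrt n$. For the converse put $\Delta_k=S_k-S_{k-1}$. Define recursively $d_k=\sum_e\sgn(e\Delta_ke)$, where $e$ runs over the minimal projections of the unital algebra generated by $d_1,\dots,d_{k-1}$. Each $e\Delta_ke$ is semicircular in $e\calA e$, so its sign splits $e$ into two projections of equal trace. By induction, the $d_k$ commute and are distributed as independent random signs. The automorphism which fixes $\Delta_1,\dots,\Delta_{k-1}$ and sends $\Delta_k$ to $-\Delta_k$ preserves the trace and sends $d_k$ to $-d_k$. Hence $d_k$ is a martingale difference. Finally, $\|\sum d_k\|=n$ and $\sum d_k^2=n$.
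\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Propositions \ref{P:upper} and \ref{P:lower} give \eqref{bounds}. Let $c$ be the best constant in \eqref{BS}. We prove $c\ge c_*$ in Step 1 and $c\le c_*$ in Steps 2--4.

\smallskip
\emph{Step 1: from a motion to an integral.}
Fix a motion on $[0,1]$ and $\delta\in(0,1)$. Write \eqref{ODE} as $\dot x=f(t,x)$, and let $h=(1-\delta)/n$ with $n$ large. Choose spectral projections $e_1,\dots,e_N$ of $S_1$ with sum $1$ and $\tau(e_i)=w_i$. Let $\calB$ be their span and $E$ the conditional expectation onto $\calB$.

For $0\le m\le n$ we construct an operator $Z_m$ and unitaries $u_m,v_m$, all in $\calA_{1+mh}$, such that
$$E(u_mZ_mv_m)=\sum_ix_i^{(m)}e_i,\qquad x^{(m)}\in W_N.$$
We start from $Z_0=\sum x_i(\delta)e_i$ and $u_0=v_0=1$. At step $m$ let $X=\sum x_i^{(m)}e_i$, $\Delta=S_{1+(m+1)h}-S_{1+mh}$, and
$$V=\sum_{i,j}\big(\sqrt{k_{ij}}+\ii\sqrt{l_{ij}}\big)e_i\otimes e_j,\qquad Z_{m+1}=Z_m+u_m^*(V\sh\Delta)v_m^*,$$
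where the controls are evaluated at time $\delta+mh$. Then $\|V\|\le1$. In the notation of Lemma \ref{L:rot}, $\|A_{ij}\|_2^2=hk_{ij}w_iw_j$ and $\|B_{ij}\|_2^2=hl_{ij}w_iw_j$. Define $\Omega_1,\Omega_2,T$ by \eqref{defT} with
$$\kappa_{ij}=\frac1{x_i^{(m)}-x_j^{(m)}}\quad(i\ne j),\qquad\lambda_{ij}=\frac1{x_i^{(m)}+x_j^{(m)}}.$$

By freeness, the conditional expectation onto $\calA_{1+mh}$ maps $W^*(\calB,\Delta)$ into $\calB$. So $u_mZ_mv_m-X$ is orthogonal to $W^*(\calB,\Delta)$, which contains $\Omega_1$ and $\Omega_2$. It follows that
$$\tau(e_i\Omega_1u_mZ_{m+1}v_m\Omega_2)=\tau(e_iT).$$
Put $v_{m+1}=v_m\Omega_2$ and $u_{m+1}=\omega\Omega_1u_m$, where the unitary $\omega\in\calB$ is chosen to make $x_i^{(m+1)}=|\tau(e_iT)|/w_i$. Lemma \ref{L:rot} with $Y=e_i$ gives
$$x^{(m+1)}=x^{(m)}+hf(\delta+mh,x^{(m)})+O(h^{3/2}),$$
uniformly for $x^{(m)}$ in a compact subset of $W_N$.

This is Euler's scheme for \eqref{ODE}, with errors that add up to $O(\sqrt h)$. The field $f$ is piecewise continuous in $t$ and locally Lipschitz in $x$, uniformly in $t$. So for large $n$ the points $x^{(m)}$ stay in a compact neighborhood of $x([\delta,1])$ in $W_N$, and $x^{(n)}\to x(1)$.

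Now $Z_n-Z_0$ is the integral of a simple adapted biprocess of norm at most $1$ over an interval of length less than $1$. Hence
$$c\ge\|Z_n\|-\|Z_0\|\ge x_N^{(n)}-x_N(\delta).$$
Letting $n\to\infty$ and then $\delta\to0$ gives $c\ge x_N(1)$, and so $c\ge c_*$.

\smallskip
\emph{Step 2: a motion which follows a given integral.}
Let $U$ be simple and adapted, with $\int\|U_t\|^2dt=1$. Delete the intervals on which $U=0$. On each remaining interval $[t_k,t_{k+1})$, divide $U_k$ by $\|U_k\|$, multiply the increments of $S$ by $\|U_k\|$, and stretch time by the factor $\|U_k\|^2$. This produces another free Brownian motion and does not change the integral. We may therefore assume that $U$ is supported on $[0,1]$ and $\|U_t\|\le1$. Put $M_t=\int_0^tU\sh dS$, so that $\|M_t\|\le3$ by \eqref{BS}. We must show that $\|M_1\|\le c_*$.

Fix $\varepsilon\in(0,1)$ and $N\ge26/\varepsilon^2$, and take $w_i=1/N$. Let $\xi_t:(0,1)\to[0,3]$ be the nondecreasing quantile function of $|M_t|$. Let $a_i(t)$ be its mean and $o_i(t)$ its oscillation on $((i-1)/N,i/N)$. Since $\sup|\xi_t-\xi_s|\le\|M_t-M_s\|$, the functions $a_i$ are continuous. For $x\in W_N$ and $i\ne j$ put
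$$p_i=a_i(t)+\frac{\varepsilon i}N,\qquad r^\pm_{ij}=\frac{p_i\pm p_j}{x_i\pm x_j}>0,\qquad q_{ij}=\max\{r^-_{ij}-1,\ r^+_{ij}-1,\ 0\}.$$
We use the feedback controls $k_{ii}=0$, $l_{ii}=1$ and
$$(k_{ij},l_{ij})=\frac{\big(e^{r^-_{ij}/\varepsilon},\ e^{r^+_{ij}/\varepsilon}\big)}{e^{r^-_{ij}/\varepsilon}+e^{r^+_{ij}/\varepsilon}+e^{1/\varepsilon}}\qquad(i\ne j).$$
Because $se^{-s/\varepsilon}\le\varepsilon/2$ for $s\ge0$, they satisfy
\begin{equation}\label{soft}
k_{ij}(r^-_{ij}-1)+l_{ij}(r^+_{ij}-1)\ge q_{ij}-\varepsilon.
\end{equation}
Let $x(t)$ solve \eqref{ODE} with these controls and with $x(0)=\varepsilon y$, where $y\in W_N$ solves \eqref{equil}. Preceded by the path $\sqrt t\,y$, $0\le t\le\varepsilon^2$, it forms a motion. So \eqref{scale} gives
\begin{equation}\label{apriori}
\frac1N\sum_ix_i(t)^2\le t+\varepsilon^2,\qquad x_N(t)\le c_*\sqrt{t+\varepsilon^2}.
\end{equation}

We check that the solution exists in $W_N$ on all of $[0,1]$. Suppose it exists on $[0,t_0)$ with $t_0\le1$. By \eqref{weak} the sums $\sum_{i\ge m}x_i$ are nondecreasing, and by \eqref{apriori} they are bounded. So $x(t)$ has a limit as $t\uparrow t_0$. If the limit is not in $W_N$, there is $v\ge0$ such that $I=\{i:x_i(t)\to v\}$ is nonempty, and either $v=0$ or $|I|\ge2$. The interactions with particles outside $I$ stay bounded. If $v=0$, then
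$$\frac d{dt}\sum_{i\in I}x_i^2=\frac1N\sum_{i,j\in I}(k_{ij}+l_{ij})+o(1)\ge\frac1N+o(1).$$
If $v>0$, then for distinct $i,j\in I$ we have $r^-_{ij}\to\infty$ while $r^+_{ij}$ stays bounded. So $k_{ij}\to1$, and
$$\frac d{dt}\sum_{i\in I}(x_i-v)^2=\frac1N\sum_{i,j\in I}k_{ij}+o(1)\ge\frac2N+o(1).$$
In both cases a positive function increases near $t_0$ and tends to zero, which is impossible. Hence the limit lies in $W_N$, and the solution extends.

\smallskip
\emph{Step 3: the effect of one increment of $M$.}
Define
$$\Phi(t,x)=\|M_t\|_2^2+\frac1N\sum_i\big(x_i^2-2x_ip_i(t)\big).$$
We claim that for fixed $t\in(0,1)$ and $x\in W_N$, as $h\downarrow0$,
\begin{equation}\label{increment}
\Phi(t+h,x)-\Phi(t,x)\le h\Big(\frac1{N^2}\sum_{i\ne j}q_{ij}+\frac{1+24/\varepsilon}N\Big)+O(h^{3/2}).
\end{equation}

Write $M_t=uX$ with $X=|M_t|$ and a unitary $u\in\calA_t$; this is possible because $\calA_t$ is finite. The algebra $\calA_t$ contains $S_t$, so it has no minimal projections, and the eigenprojections of $X$ can be split in any proportion. We can therefore find projections $e_1,\dots,e_N\in\calA_t$ with sum $1$ which commute with $X$ and satisfy
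$$\tau(e_i)=1/N,\qquad\tau(Xe_i)=a_i/N,\qquad\|(X-a_i)e_i\|\le o_i.$$
For small $h$ we have $M_{t+h}=u(X+V\sh\Delta)$, where $V=(u^*\otimes1)U_t$ and $\Delta=S_{t+h}-S_t$. We use Lemma \ref{L:rot} with $\calB=\calA_t$. By orthogonality,
\begin{equation}\label{L2}
\|M_{t+h}\|_2^2-\|M_t\|_2^2=\sum_{i,j}\big(\|A_{ij}\|_2^2+\|B_{ij}\|_2^2\big).
\end{equation}

Call an ordered pair $(i,j)$ \emph{good} if $i\ne j$ and $o_i+o_j\le\varepsilon|i-j|/N$, and \emph{bad} otherwise. A bad pair with $i\ne j$ has $|i-j|<2N\max\{o_i,o_j\}/\varepsilon$. As $\sum o_i\le3$, there are at most $N+24N/\varepsilon$ bad pairs.

Put $\kappa_{ij}=1/(p_i-p_j)$ and $\lambda_{ij}=1/(p_i+p_j)$ for good pairs, and $\kappa_{ij}=\lambda_{ij}=0$ for bad ones. For a good pair with $i>j$,
\begin{align*}
\langle[X,A_{ij}],A_{ij}\rangle&\le(a_i-a_j+o_i+o_j)\|A_{ij}\|_2^2\le(p_i-p_j)\|A_{ij}\|_2^2,\\
\langle\{X,B_{ij}\},B_{ij}\rangle&\le(a_i+a_j+o_i+o_j)\|B_{ij}\|_2^2\le(p_i+p_j)\|B_{ij}\|_2^2.
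\end{align*}
The pairs $(i,j)$ and $(j,i)$ contribute equally to \eqref{expansion}.

Take $Y=\sum x_ie_i$. By von Neumann's trace inequality, $|\tau(YT)|$ is at most the integral of the product of the quantile functions of $|Y|$ and $|T|$; see \citet[Theorem 4.2]{FK}. Since $|T|$ has quantile function $\xi_{t+h}$, this gives $\re\tau(YT)\le N^{-1}\sum x_ia_i(t+h)$. Now \eqref{expansion} yields
$$\frac2N\sum_ix_i\big(a_i(t+h)-a_i(t)\big)\ge\sum_{(i,j)\text{ good}}\Big(\frac{\|A_{ij}\|_2^2}{r^-_{ij}}+\frac{\|B_{ij}\|_2^2}{r^+_{ij}}\Big)+O(h^{3/2}).$$
Subtract this from \eqref{L2}. By \eqref{budget} and the inequality $1-1/r\le r-1$, a good pair contributes at most $hq_{ij}/N^2$. A bad pair contributes at most $h/N^2$. This proves \eqref{increment}.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{weak} and \eqref{soft}, and because each diagonal term in \eqref{weak} is here at most $1/N^2$,
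$$\nabla_x\Phi\cdot\dot x=\frac2N\sum_i(x_i-p_i)\dot x_i\le-\frac1{N^2}\sum_{i\ne j}q_{ij}+\varepsilon+\frac1N.$$
The gradient $\nabla_x\Phi$ is continuous in $(t,x)$, so we may add this to \eqref{increment}. The upper right derivative of the continuous function $\Phi(t,x(t))$ on $(0,1)$ is thus at most
$$\varepsilon+\frac{2+24/\varepsilon}N\le2\varepsilon.$$
By \eqref{apriori}, $\Phi(0,x(0))\le\varepsilon^2$, so $\Phi(1,x(1))\le3\varepsilon$.

Let $\chi$ be the function equal to $x_i(1)$ on $((i-1)/N,i/N)$. Using \eqref{apriori} again,
$$\int_0^1(\xi_1-\chi)^2=\Phi(1,x(1))+\frac{2\varepsilon}{N}\sum_i\frac iN\,x_i(1)\le6\varepsilon,\qquad\chi\le c_*\sqrt{1+\varepsilon^2}.$$
Letting $\varepsilon\to0$ shows that $\xi_1\le c_*$ almost everywhere. Since $\tau$ is faithful, $\|M_1\|\le c_*$.
\end{proof}

\appendix
\section{Notes}\label{S:notes}

\begin{note}\label{N:two}
The constant $2$ is asserted in \citet[Example 1 of the arXiv version]{An}. It is derived there by comparing the moments of $\int U\sh dS$ with those of $\int\|U_t\|\,dS_t$. Such a comparison fails in general, even for elementary tensors. Let $U_t=1\otimes1$ on $[0,1)$ and $U_t=\sgn(S_1)\otimes1$ on $[1,2)$. The integral is $M=\sgn(S_1)(|S_1|+S_2-S_1)$, and
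$$\tau(|M|^4)=8+2\tau(|S_1|)^2>8=\tau(S_2^4).$$
Theorem \ref{T:main} shows that \eqref{BS} is false with the constant $2$, while Corollary \ref{C:sq} proves it with this constant for self-adjoint integrals.
\end{note}

\begin{note}
Formula \eqref{Xpm} is a free version of a device of Maurey, presented in \citet[Section 3]{EL}. It writes a continuous martingale in $\RR^n$ with bounded quadratic variation as the average of two Gaussian vectors. The classical proof uses the exponential martingale; here Lemma \ref{L:cov} takes its place. That lemma is the familiar fact that an operator-valued semicircular family is determined by its covariance. The square function $Q$ corresponds to the quadratic variation of an $n\times n$ matrix martingale regarded as a vector with $n^2$ coordinates.
\end{note}

\begin{note}
\citet[Theorem D]{JPX} showed that the operator norm of a free martingale does not dominate its row and column square functions. In their Section 4 they left the opposite estimate open, and they proved it for martingales of bounded polynomial degree (Proposition 4.2 there). Proposition \ref{P:JPX} gives a negative answer in general.
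\end{note}

\begin{note}
The first sum in \eqref{ODE} is the drift of Dyson's Brownian motion. For a single complex martingale, the choice between $k$ and $l$ becomes the choice between radial and tangential noise, which is studied by \citet{CR}. The feedback in the proof of Theorem \ref{T:main} is a smoothed form of the extremal aiming rule of \citet{KS}. The passage from \eqref{equil} to an equation for the Cauchy transform is in the spirit of Stieltjes' electrostatics, see \citet[Section 6.7]{Sz}.
\end{note}

\begin{note}
Following a resolvent along a characteristic curve, as in Proposition \ref{P:upper}, is a known technique. With $\dot\gamma=0$ in \eqref{curve} one gets the lines $z_0+t/z_0$. Along them the resolvent of free Brownian motion is a martingale for $t<z_0^2$; see \citet[Proposition 4.3.1]{Bi} and, for the associated Markov process and the range of $t$, \citet[Proposition 2.2]{Br}. These lines lead to the constant $\min_{z_0}(z_0+1/z_0)=2$. The acceleration in \eqref{curve} compensates for the mirror images.
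\end{note}

\end{document}
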